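\documentclass[aps,prl,twocolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Db}{\overline{D}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\MV}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{On the exact Hoop condition for a region of quantum space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a region of quantum space whose allowed states form an arbitrary large subspace of the product of a boundary and a bulk Hilbert space. We prove that the boundary of a typical state is thermal if and only if, in the microcanonical ensemble, the modular Hamiltonian of the bulk exceeds that of the boundary by an amount which diverges in probability. This is an exact converse to canonical typicality, and it comes with dimension-free bounds whose exponents are optimal. For $SU(2)$ spin networks the criterion is explicit on every graph and for all spins. On flower graphs with $E$ edges and $L$ loops it turns the sufficient condition of Anz\`a and Chirco into a two-sided threshold at $E=2L$. On other graphs $E<2L$ is neither necessary nor sufficient, and we find the condition which replaces it.
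\end{abstract}

\maketitle

\section{Introduction}

A closed quantum system in a pure state can look thermal to an observer who sees only a part of it. Canonical typicality makes this precise: for most states compatible with a global constraint, a small subsystem is close to the marginal of the microcanonical ensemble \cite{PSW,GLTZ}. Smallness of the subsystem is a sufficient condition, and it does not tell us where thermal behaviour ends.

Anz\`a and Chirco \cite{AC} applied typicality to the boundary and the bulk of a spin network. For a single vertex with $E$ open edges and $L$ loops, all of the same spin, they bounded the distance of the boundary from its canonical state by a quantity decaying exponentially in $2L-E$. They read $E<2L$ as a pre-geometric version of Thorne's Hoop Conjecture \cite{Thorne}. Thorne's statement is an ``if and only if'' about arbitrary matter, while their bound gives one implication on one family of graphs.

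Related work has gone in two directions. The average entropy of random states with a global $SU(2)$ constraint is now known in detail \cite{LHRZ,PHFR,BDM}. For a general constraint, del Rio \emph{et al.} \cite{delRio} gave a sufficient condition comparing one-shot entropies of the two marginals, together with partial converses. It rests on one-shot decoupling \cite{DBWR}, whose direct bound was recently tightened \cite{RT}. Sharp converses in trace distance exist for the neighbouring tasks of privacy amplification, soft covering and decoupling by partial trace \cite{SGC,RC,CGLQ}. We are not aware of a necessary and sufficient condition for canonical typicality under a general constraint.

In this letter we prove such a condition. One number $h\in[0,1]$, computed from the microcanonical state, decides both when the boundary is thermal and when it is perfectly distinguishable from thermal. We then evaluate the condition on spin networks.

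\section{A region of quantum space}

Let the region $R$ be dual to a connected graph with $V_R$ vertices, $E_R$ internal edges and $E$ boundary edges. It has $L=E_R-V_R+1$ loops. Each edge carries a spin $j_e$, with representation space $V_{j_e}$. We set
\begin{equation}
\Hi_{\partial R}=\bigotimes_{e\in\partial R}V_{j_e},\qquad
\Hi_R=\bigotimes_{e\ \mathrm{internal}}V_{j_e}\otimes V_{j_e}.
\end{equation}
By the Peter--Weyl theorem, $\Hi_R$ is the space of functions of the internal holonomies with the given spins. Tracing over it amounts to integrating over the holonomies, as in \cite{ChenLivine}. Gauge invariance selects the subspace
\begin{equation}\label{eq:sub}
\Hi_C=\bigotimes_v\Hi_v\ \subseteq\ \Hi_{\partial R}\otimes\Hi_R ,
\end{equation}
where $\Hi_v$ is the space of intertwiners at $v$, of dimension $d_v\geq1$. The flower graph of \cite{AC} has one vertex and equal spins.

One may also wish to superpose spins or graphs, or to impose further constraints. For the general result we therefore let $\Hi_C$ be \emph{any} subspace, of dimension $d\geq1$, of a product of two finite-dimensional spaces.

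\section{Comparing Boundary and Bulk}

Let $\mathcal I_C$ be the maximally mixed state on $\Hi_C$. Its marginals $\Omega_{\partial R}$ and $\Omega_R$ are the canonical states. We restrict both factors to the supports of these states. The modular Hamiltonians $K_{\partial R}=-\ln\Omega_{\partial R}$ and $K_R=-\ln\Omega_R$ act on different factors, and we define
\begin{equation}\label{eq:X}
X=\Omega_{\partial R}^{-1}\otimes\Omega_R=e^{K_{\partial R}-K_R},\qquad
h=\MV{\frac{X}{1+X}} .
\end{equation}
Here $\MV{\cdot}=\Tr[\mathcal I_C\,\cdot\,]$, and $\Pm$ will denote probabilities for a measurement of $X$ in the state $\mathcal I_C$. Thus $h\to0$ means that $K_R-K_{\partial R}\to+\infty$ in probability. Without a constraint, $X$ is the ratio of the two dimensions.\footnote{In information-theoretic terms, $X$ is the Nussbaum--Szko{\l}a likelihood ratio \cite{NS} between the Choi state of the channel $\Hi_C\to\Hi_{\partial R}$ and $1\otimes\Omega_{\partial R}$.}

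For the spin network \eqref{eq:sub}, let $m_v(k)$ be the multiplicity of spin $k$ in the product of the boundary edges at $v$. Let $n_v(k)$ be its multiplicity in the product of the internal half-edges at $v$. An intertwiner pairs the two copies of $V_k$ into a singlet, so $d_v=\sum_km_v(k)n_v(k)$. In the sector $k$, the boundary and bulk marginals at $v$ are multiples of the identity, with eigenvalues
\[
\frac{n_v(k)}{(2k+1)d_v}\quad\text{and}\quad\frac{m_v(k)}{(2k+1)d_v}.
\]
Since $\mathcal I_C$ is a product over vertices,
\begin{equation}\label{eq:prod}
X=\prod_v\frac{m_v(k_v)}{n_v(k_v)},\qquad
\Pm(k_v=k)=\frac{m_v(k)n_v(k)}{d_v},
\end{equation}
where the closure defects $k_v$ are independent. A vertex with no boundary edge contributes the constant $1/d_v$.

\section{Typicality of the boundary and its converse}

Draw a unit vector uniformly from $\Hi_C$ and call $\rho_{\partial R}$ its boundary state. We study
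\begin{equation}
\Db=\Ex\,D(\rho_{\partial R},\Omega_{\partial R}),\qquad D(\rho,\tau)=\tfrac12\|\rho-\tau\|_1 .
\end{equation}
The distance is a $1$-Lipschitz function of the vector. By Levy's lemma \cite{Ledoux}, it differs from $\Db$ by more than $\eta$ on a fraction at most $2e^{-cd\eta^2}$ of the states, with $c>0$ an absolute constant. For large $d$, therefore, $\Db$ describes almost every state. We call the boundary \emph{thermal} when $\Db\to0$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Along any sequence of subspaces with $d\to\infty$, the boundary is thermal if and only if $h\to0$, and $\Db\to1$ if and only if $h\to1$. More precisely, for every subspace,}
\begin{gather}
\frac{h^2}{30}-\frac1{2\sqrt d}\ \leq\ \Db\ \leq\ \sqrt{3h},\label{eq:A}\\
\frac{1-h}{3}\ \leq\ 1-\Db\ \leq\ 32\,(1-h),\label{eq:B}
\end{gather}
\emph{and for all $x,y>0$,}
\begin{equation}\label{eq:C}
\Pm(X\geq y)-\frac1y\ \leq\ \Db\ \leq\ \Pm(X>x)+\sqrt x .
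\end{equation}
\emph{Neither power of $h$ in \eqref{eq:A} can be improved.}
\medskip

The proof is given in Appendices \ref{app:gauss}--\ref{app:opt}. The upper bounds in \eqref{eq:A} and \eqref{eq:C} are of the kind provided by decoupling theory. The main new content is that the same variable also controls $\Db$ from below, with no dependence on the dimensions or spectra of the marginals.

The lower bound in \eqref{eq:A} is the ``only if''. Eq.~\eqref{eq:B} fixes $1-\Db$ up to an absolute factor, however small it is. Eq.~\eqref{eq:C} determines $\Db$ itself when $\ln X$ is spread out: if $\Pm(|\ln X|\leq u)\to0$ for each fixed $u$, then $\Db=\Pm(X>1)+o(1)$.

The criterion uses the \emph{joint} distribution of $K_{\partial R}$ and $K_R$, and this matters. Take a subspace with small $h$. Form its direct sum, in orthogonal sectors of both boundary and bulk, with a copy of itself tensored with a maximally entangled pair of very large rank. The law of $X$ does not change, so $\Db$ stays small. Yet $K_{\partial R}$ is arbitrarily large in one sector while $K_R$ stays fixed in the other, and each sector has weight $1/2$. The sufficient conditions of \cite{PSW,delRio}, which treat the two marginals separately, then fail.

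\subsection{Evaluation on the flower graph}

Take one vertex, a common spin $j\geq1/2$, $E\geq2$ and $L\geq1$. We assume that $Ej$ is an integer, as otherwise there are no intertwiners. Put $q=2j+1$ and $\Delta=2L-E$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Along any sequence of flowers with $E+L+j\to\infty$, the boundary is thermal if and only if $\Delta\ln q\to+\infty$, and $\Db\to1$ if and only if $\Delta\ln q\to-\infty$. If $j$ and $\Delta$ are fixed and $E\to\infty$, then $\Db\to f(q^{-\Delta})$, where}
\begin{equation}\label{eq:f}
f(x)=\int_{t_-}^{t_+}(t-1)_+\frac{\sqrt{(t_+-t)(t-t_-)}}{2\pi xt}\,dt
\end{equation}
\emph{and $t_\pm=(1\pm\sqrt x)^2$.}
\medskip

To see this, let $\nu(N)=\dim\mathrm{Inv}\,V_j^{\otimes N}$. Appendix \ref{app:count} shows that, for $N\geq4$ and $Nj$ an integer,
\begin{equation}\label{eq:nu}
\nu(N)\asymp q^{N-3}N^{-3/2},
\end{equation}
with constants independent of both $N$ and $j$. In particular $d=\nu(E+2L)\to\infty$. Since $\sum_km(k)^2=\nu(2E)$ and $\sum_kn(k)^2=\nu(4L)$, Eq.~\eqref{eq:prod} gives
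\begin{equation}\label{eq:mom}
\MV X\leq\frac{\nu(2E)}{\nu(E+2L)},\qquad
\MV{X^{-1}}\leq\frac{\nu(4L)}{\nu(E+2L)} .
\end{equation}
Set $u=\Delta\ln q$. As $q\geq2$, it follows that
\[
\MV{X^{\pm1}}\leq Ce^{\mp u}(1+|u|)^{3/2},
\]
where $C$ always denotes an absolute constant. Moreover, by Jensen's inequality,
\[
\big(1+\MV{X^{-1}}\big)^{-1}\leq h\leq\MV X .
\]
Hence $h\to0$ if $u\to+\infty$, while $h$ stays away from zero on any subsequence where $u$ is bounded above. Exchanging $X$ with $X^{-1}$ gives the corresponding statements for $1-h$. Theorem 1 now yields both equivalences. The limit \eqref{eq:f} is derived in Appendix \ref{app:count}.

Eqs.~\eqref{eq:A}, \eqref{eq:nu} and \eqref{eq:mom} also give
\begin{equation}
\Db\leq C\,q^{E/2-L}\,(1+2L/E)^{3/4},
\end{equation}
which improves the estimate of \cite{AC} by a factor of order $[j(j+1)E]^{3/4}$. At $E=2L$ the limit is $f(1)=3\sqrt3/(4\pi)$ for every spin, the value known for unconstrained states \cite{PPZ}.

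\section{The threshold on a generic graph}

We return to an arbitrary graph with arbitrary spins, for which Theorem 1 and Eq.~\eqref{eq:prod} already give the exact condition. It simplifies if $d_v\leq\Lambda$ at every vertex meeting the boundary, with $\Lambda$ fixed. Nothing is assumed about the other vertices. Define
\begin{align}
\mu&=\MV{\ln X}=S(\Omega_{\partial R})-S(\Omega_R),\\
\sigma^2&=\sum_v\mathrm{Var}\,\ln\frac{m_v(k_v)}{n_v(k_v)},
\end{align}
where $S$ is the von Neumann entropy.

\medskip
\noindent\textbf{Theorem 3.} \emph{Along any sequence of such networks with $d\to\infty$, the boundary is thermal if and only if}
\begin{equation}\label{eq:hoop}
\frac{S(\Omega_R)-S(\Omega_{\partial R})}{1+\sigma}\to+\infty ,
\end{equation}
\emph{and $\Db\to1$ if and only if this ratio tends to $-\infty$. For $\sigma\geq2$, with $\Phi$ the standard normal distribution function,}
\begin{equation}\label{eq:gauss}
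\big|\Db-\Phi(\mu/\sigma)\big|\leq C\,\frac{\ln(\Lambda\sigma)}{\sigma}.
\end{equation}

Indeed, by \eqref{eq:prod}, $\ln X-\mu$ is a sum of independent centred variables bounded by $2\ln\Lambda$. The Berry--Esseen theorem gives, for all $u$,
\[
\Big|\Pm(\ln X>u)-\Phi\Big(\frac{\mu-u}{\sigma}\Big)\Big|\leq C\,\frac{\ln\Lambda}{\sigma}.
\]
Eq.~\eqref{eq:C} with $x=\sigma^{-2}$ and $y=\sigma$ then proves \eqref{eq:gauss}.

If \eqref{eq:hoop} holds, Chebyshev's inequality gives $X\to0$ in probability, so $h\to0$. If it fails, pass to a subsequence on which $\mu/(1+\sigma)$ is bounded below and $\sigma$ either diverges or is bounded. In the first case \eqref{eq:gauss} keeps $\Db$ away from zero. In the second, $\Pm(\ln X\geq\mu-2\sigma)\geq3/4$ keeps $h$ away from zero, and Theorem 1 applies. The statement about $\Db\to1$ is proved symmetrically.

When a finite fraction of the boundary vertices have a fluctuating ratio $m_v/n_v$, the width $\sigma$ grows as the square root of their number. An example is a spin-one vertex with two boundary and three internal edges, where $m_v/n_v$ takes the values $1,\frac13,\frac12$. This rounding resembles the square-root correction to Page curves with a conserved charge \cite{MS,BDM}.

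\subsection{Behaviour of the loop counting}

Consider first a connected four-valent graph with at least two vertices and a common spin $j$. Let $v_i$ be the number of vertices with $i$ boundary edges. Here $d_v=q$, the product $V_j\otimes V_j$ is multiplicity-free, and $V_j$ occurs $q$ times in $V_j^{\otimes3}$. The factors in \eqref{eq:prod} are therefore $q^{-1},q^{-1},1,q$ for $i=0,1,2,3$. Counting half-edges gives $2L-2=2v_0+v_1-v_3$, so that
\begin{equation}
X=q^{\,v_3-v_1-v_0}=q^{\,v_0+2-2L}
\end{equation}
with certainty. For growing graphs, the boundary is thermal exactly when $(2L-2-v_0)\ln q\to+\infty$.

The number $E$ does not appear in this condition. Inserting vertices with two boundary edges along an internal edge makes $E$ arbitrarily large and leaves $X$ unchanged. Thus $E<2L$ is \emph{not necessary}.

Next take a connected closed four-valent graph with $L-1$ vertices. Subdivide one edge with a new vertex and attach all $E$ boundary edges to it, again with a common spin. The result has $L$ loops. At the new vertex $n(k)=1$ for $k=0,\dots,2j$, and $d_v=\nu(E+2)$. By \eqref{eq:B}, \eqref{eq:prod} and \eqref{eq:nu},
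\[
1-\Db\leq32\MV{X^{-1}}\leq\frac{32\,q^L}{\nu(E+2)}\leq Cq^{L-E+1}E^{3/2}.
\]
For $L=3E/4$ we get $\Db\to1$, although $2L-E\to\infty$. Thus $E<2L$ is \emph{not sufficient}.

This is consistent with the reduction of a graph to a flower by gauge fixing. That map identifies the full spaces of wave functions, but it does not preserve their fixed-spin subspaces.

\section{Summary and discussion}

We have characterised canonical typicality for an arbitrary constraint. The boundary of a typical state is thermal exactly when $K_R-K_{\partial R}\to+\infty$ in probability. It is perfectly distinguishable from thermal exactly when $K_R-K_{\partial R}\to-\infty$. The pre-geometric Hoop condition of \cite{AC} thereby acquires the ``if and only if'' form of its classical model.

On the flower, the comparison reduces to the one between $E$ and $2L$. On a general graph, the role of the mass is taken by the modular Hamiltonian of the bulk, which depends on valences and spins as well as on the number of loops.

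The results concern almost all states, and they cannot be extended to all of them: the $k=0$ sector of a flower contains product vectors, whose boundary state is pure. They are also kinematical, and the identification of a thermal boundary with a horizon remains an interpretation. Since Theorem 1 needs no symmetry, it applies unchanged to any finite-dimensional space of solutions of dynamical constraints, once that space is embedded in a product of boundary and bulk.

\appendix

\section{Gaussian states}\label{app:gauss}

Choose eigenbases in which $\Omega_{\partial R}=A=\mathrm{diag}(a_s)$ and $\Omega_R=B=\mathrm{diag}(b_r)$. A vector becomes a matrix $\Psi_{sr}$, with $\rho_{\partial R}=\Psi\Psi^\dagger$ and $\rho_R^{T}=\Psi^\dagger\Psi$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm.

Let $U_1,\dots,U_d$ be an orthogonal basis of $\Hi_C$ with $\|U_i\|^2=1/d$. Then $\sum_iU_iU_i^\dagger=A$ and $\sum_iU_i^\dagger U_i=B$. Put $G=\sum_ig_iU_i$, with independent standard complex Gaussians $g_i$. For any function $\varphi$,
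\begin{equation}
\MV{\varphi(X)}=\sum_{s,r}\Ex|G_{sr}|^2\,\varphi(b_r/a_s).
\end{equation}
We have $G=\ell\Psi$, where $\Psi$ is the uniform unit vector and $\ell\geq0$ is independent of it, with $\Ex\ell^2=1$ and $\mathrm{Var}\,\ell^2=1/d$. In particular $\Ex|\Psi_{sr}|^2=\Ex|G_{sr}|^2$. Define $\delta=\frac12\Ex\|GG^\dagger-A\|_1$, so that $0<\delta\leq1$. Convexity in $\ell^2$ and the triangle inequality give
\begin{equation}\label{eq:delta}
\Db\leq\delta\leq\Db+\frac1{2\sqrt d}.
\end{equation}

We shall split $G$ into a part controlled by rows and a part controlled by columns, an idea taken from noncommutative Khintchine inequalities \cite{LPP}. For a real function $\theta$ define
\begin{gather*}
Y_{sr}=\theta(b_r/a_s)\,G_{sr},\\
M=\Ex\,GY^\dagger,\qquad W=GY^\dagger-M .
\end{gather*}
Writing $\theta$ for $\theta(X)$, we claim that
\begin{equation}\label{eq:three}
\begin{gathered}
\Ex\|Y\|^2=\MV{\theta^2},\qquad \|A^{-1/2}M\|^2\leq\MV{\theta^2},\\
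\Ex\|WA^{-1/2}\|^2=\MV{X\theta^2}.
\end{gathered}
\end{equation}
The first relation is immediate. Write $Y=\sum_ig_iY_i$, so that $M=\sum_iU_iY_i^\dagger$. The block row $(A^{-1/2}U_i)_i$ has operator norm one, which gives the second. Finally,
\[
W=\sum_{i,l}(g_i\bar g_l-\delta_{il})\,U_iY_l^\dagger ,
\]
and the random coefficients are orthonormal. Hence $\Ex\|WA^{-1/2}\|^2=\sum_l\Tr(A^{-1}Y_lBY_l^\dagger)$, which is the third.

For every orthogonal projector $T$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\begin{aligned}
|\Tr\,TGY^\dagger|&\leq\|TG\|\,\|TY\|,\\
|\Tr\,TM|&\leq\sqrt{\Tr\,TA}\;\|A^{-1/2}MT\|,\\
|\Tr\,TW|&\leq\sqrt{\Tr\,TA}\;\|TWA^{-1/2}\| .
\end{aligned}
\end{equation}
These hold pointwise, so $T$ may depend on $G$.

\section{Upper bounds on the distance}\label{app:up}

\emph{Upper bound in \eqref{eq:C}.} Let $\theta$ be the indicator of $X\leq x$. Put $Y'=G-Y$ and $H=GG^\dagger-Y'Y'^\dagger$. Then
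\[
H_{ss'}=\sum_{r:\ b_r\leq x\max(a_s,a_{s'})}G_{sr}\bar G_{s'r},
\]
which equals $(GY^\dagger)_{ss'}$ whenever $a_s\leq a_{s'}$. Define $\widetilde W$ by multiplying $W_{ss'}$ by $1$, $\frac12$ or $0$ according as $a_s<a_{s'}$, $a_s=a_{s'}$ or $a_s>a_{s'}$. Since $H$ is Hermitian, $H-\Ex H=\widetilde W+\widetilde W^\dagger$. As $A$ is diagonal with unit trace,
\[
\|\widetilde W\|_1\leq\|\widetilde WA^{-1/2}\|\leq\|WA^{-1/2}\| .
\]
By \eqref{eq:three}, $\frac12\Ex\|H-\Ex H\|_1\leq\sqrt x$. The remaining term obeys
\[
\tfrac12\Ex\|Y'Y'^\dagger-\Ex\,Y'Y'^\dagger\|_1\leq\Ex\|Y'\|^2=\Pm(X>x).
\]
Adding the two bounds and using \eqref{eq:delta} proves the claim.

\emph{Upper bound in \eqref{eq:A}.} We prove a stronger statement for the Bures distance,
\[
\beta(\rho,\tau)^2=\Tr\rho+\Tr\,\tau-2\|\sqrt\rho\sqrt\tau\|_1 .
\]
By \cite{FC} there is a projective measurement $\{T_k\}$ such that $\beta(GG^\dagger,A)^2=\sum_k(\sqrt{p_k}-\sqrt{p'_k})^2$, where $p_k=\|T_kG\|^2$ and $p'_k=\Tr\,T_kA$.

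Now take $\theta=1/(1+X)$, $Y'=G-Y$ and $M'=\Ex\,GY'^\dagger$. The matrix $Y'$ corresponds to the multiplier $1-\theta$, and
\[
GG^\dagger-A=GY'^\dagger-M'+W .
\]
From \eqref{eq:CS} and Cauchy--Schwarz,
\begin{multline*}
\big(\sqrt{p_k}-\sqrt{p'_k}\big)^2\leq\frac{(p_k-p'_k)^2}{p_k+p'_k}\\
\leq\|T_kY'\|^2+2\|A^{-1/2}M'T_k\|^2+2\|T_kWA^{-1/2}\|^2 .
\end{multline*}
Summing over $k$ removes the projectors. By \eqref{eq:three}, the mean of the sum is at most $3\MV{(1-\theta)^2}+2\MV{X\theta^2}\leq3h$. Since $\Ex\ell\leq1$, replacing $G$ by $\Psi$ does not increase $\Ex\beta^2$. Exchanging boundary and bulk sends $h$ to $1-h$. We obtain
\begin{equation}\label{eq:bures}
\begin{aligned}
\Ex\,\beta(\rho_{\partial R},\Omega_{\partial R})^2&\leq3h,\\
\Ex\,\beta(\rho_R,\Omega_R)^2&\leq3(1-h).
\end{aligned}
\end{equation}
The standard inequality $D\leq\beta$ for states gives $\Db\leq\sqrt{3h}$.

\section{Lower bounds on the distance}\label{app:low}

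\emph{Lower bound in \eqref{eq:C}.} We adapt the Gram--Schmidt test of Li \cite{Li}. For every matrix $Z$ and every $y>0$,
\begin{equation}\label{eq:test}
\Tr(ZZ^\dagger-A)_+\geq\sum_{s,r:\ b_r\geq ya_s}|Z_{sr}|^2-\frac1y .
\end{equation}
To prove it, let $z_r$ be the $r$-th column of $Z$ and $z'_r$ its restriction to the rows with $a_s\leq b_r/y$. Let $T$ project onto the span of all the $z'_r$. Since $\langle z'_r,Tz_r\rangle=\|z'_r\|^2$, we have $\|Tz_r\|\geq\|z'_r\|$. So $\Tr\,TZZ^\dagger$ is at least the sum in \eqref{eq:test}.

Now orthonormalise the $z'_r$ in order of increasing $b_r$. The vector produced at step $r$, if any, is supported on rows with $a_s\leq b_r/y$. Hence $\Tr\,TA\leq\sum_rb_r/y=1/y$, and \eqref{eq:test} follows. Taking $Z=\Psi$ and averaging gives the claim.

\emph{Lower bound in \eqref{eq:A}.} The test \eqref{eq:test} is useful only for $y>1$. To detect smaller values of $X$ we amplify it. Stack $n$ independent copies of $G$ vertically and divide by $\sqrt n$, obtaining a matrix $\widehat G$. Put $\widehat A=1_n\otimes A/n$. The proof of \eqref{eq:test} applies to $\widehat G$ and $\widehat A$, with the same $b_r$. Choose $y=nx$. Since $\widehat G\widehat G^\dagger-\widehat A$ has mean trace zero,
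\begin{equation}\label{eq:stack}
\tfrac12\Ex\|\widehat G\widehat G^\dagger-\widehat A\|_1\geq\Pm(X\geq x)-\frac1{nx}.
\end{equation}

We control the off-diagonal blocks by polarisation (compare the duality of \cite{HW}). If $G'$ is an independent copy of $G$, each $G_k=(G+i^kG')/\sqrt2$ has the law of $G$, and
\[
GG'^\dagger=\frac12\sum_{k=0}^3i^k\,(G_kG_k^\dagger-A).
\]
Thus $\Ex\|GG'^\dagger\|_1\leq4\delta$. Summing the trace norms of the $n^2$ blocks bounds the left side of \eqref{eq:stack} by $(2n-1)\delta$. With $n=\lceil(2\delta x)^{-1/2}\rceil$ we find
\[
\Pm(X\geq x)\leq\delta+2\sqrt{2\delta/x}\qquad\text{for all }x>0 .
\]
Using $\int_0^\infty x^{-1/2}(1+x)^{-2}dx=\pi/2$ and $\delta\leq1$,
\[
h=\int_0^\infty\frac{\Pm(X\geq x)}{(1+x)^2}\,dx\leq\delta+\pi\sqrt{2\delta}\leq\sqrt{30\,\delta}.
\]
Eq.~\eqref{eq:delta} completes the proof.

\section{The overlap with the canonical state}\label{app:overlap}

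For a matrix $Z$ define
\[
\err(Z)=\min_T\big\{\|(1-T)Z\|^2+\Tr\,TA\big\},
\]
the minimum being over orthogonal projectors. For $\|Z\|=1$ this equals $1-D(ZZ^\dagger,A)$. The function $\sqrt{\err}$ is $1$-Lipschitz, being a minimum of such functions. Also $\err(\ell\Psi)$ is concave in $\ell^2$, so $\Ex\,\err(G)\leq1-\Db$.

\emph{Lower bound in \eqref{eq:B}.} Take $\theta=1/(1+X)$, so that $\Ex\,\Tr\,GY^\dagger=1-h$. With $T$ optimal for $G$, write
\[
\Tr\,GY^\dagger=\Tr(1-T)GY^\dagger+\Tr\,TM+\Tr\,TW .
\]
By \eqref{eq:CS}, its squared modulus is at most
\[
\err(G)\big(\|Y\|^2+2\|A^{-1/2}M\|^2+2\|WA^{-1/2}\|^2\big).
\]
The bracket has mean at most $3\MV{\theta^2}+2\MV{X\theta^2}\leq3(1-h)$. Cauchy--Schwarz for the expectation gives $(1-h)^2\leq3(1-h)(1-\Db)$, as required.

\emph{Upper bound in \eqref{eq:B}.} We use the harmonic-mean bound of Cheng and Liu (Theorem 4.2 of \cite{CL}, at weight $1/2$). For states with spectral decompositions $A=\sum_sa_s|s\rangle\langle s|$ and $\tau=\sum_rb_r|u_r\rangle\langle u_r|$, it reads
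\begin{equation}\label{eq:CL}
1-D(\tau,A)\leq2\sum_{s,r}|\langle s|u_r\rangle|^2\frac{a_sb_r}{a_s+b_r}.
\end{equation}
Add zero rows, with $a_s=0$, until the boundary dimension is at least the bulk dimension. The polar decomposition of $\Psi B^{1/2}$ then provides an isometry $J$ with
\[
\|\Psi-JB^{1/2}\|=\beta(\rho_R,\Omega_R)\equiv\beta_R .
\]
Introduce the seminorm
\[
[Z]^2=\sum_{s,r}\frac{a_s}{a_s+b_r}|Z_{sr}|^2\leq\|Z\|^2 .
\]
For $\tau=JBJ^\dagger$, Eq.~\eqref{eq:CL} says that $\err(JB^{1/2})\leq2[JB^{1/2}]^2$. Consequently
\[
\sqrt{\err(\Psi)}\leq\beta_R+\sqrt2\,\big([\Psi]+\beta_R\big).
\]
We have $\Ex[\Psi]^2=1-h$, and $\Ex\beta_R^2\leq3(1-h)$ by \eqref{eq:bures}. Minkowski's inequality gives
\[
1-\Db\leq(\sqrt2+\sqrt3+\sqrt6)^2(1-h)\leq32(1-h).
\]

\section{Optimality of the exponents}\label{app:opt}

Let $\Gamma$ be an $m\times n$ matrix of independent standard complex Gaussians. Suppose $m,n\to\infty$ with $m/n\to x\in(0,\infty)$. The Marchenko--Pastur theorem \cite{MP} gives
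\begin{equation}\label{eq:MP}
\frac{\Ex\|\Gamma\Gamma^\dagger/n-1\|_1}{2m}=\frac{\Ex\,\Tr(1-\Gamma\Gamma^\dagger/n)_+}{m}\to f(x).
\end{equation}
Here we used that the limiting law has mean one, so that $(1-t)_+$ and $(t-1)_+$ have equal integrals.

For $x\leq1$ that law has variance $x$ and is supported in $|t-1|\leq3\sqrt x$, whence $f(x)\geq\sqrt x/6$. An unconstrained system has $h\to x/(1+x)$ and $\Db\to f(x)$. The power $\sqrt h$ is therefore attained.

For the power $h^2$ we use fermionic creation operators $c_i^\dagger$, the familiar extremal example for Khintchine inequalities \cite{HM}. Let $\mathcal F_p$ be the $p$-particle space of $n$ modes. Fix a small rational $\epsilon>0$ and let $n\to\infty$, with $p=(1-\epsilon)n$ and $m=p/\epsilon$ integers. Take
\[
\Hi_R=\mathcal F_{p-1}\otimes\mathbb C^m,\qquad
\Hi_{\partial R}=(\mathcal F_p\otimes\mathbb C^m)\oplus\mathcal F_{p-1}.
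\]
Let $\Hi_C$ be spanned by the $n$ matrices $c_i^\dagger\otimes1$, which map into the first summand, and the $m$ matrices $1\otimes\langle l|$, which map into the second. They are mutually orthogonal and $d=n/\epsilon$.

The state $B$ is maximally mixed. The state $A$ is uniform on each summand, with weights $\epsilon$ and $1-\epsilon$. On the first summand $X=(n-p+1)/(\epsilon p)\geq1$, and on the second $X\to0$. So $\epsilon/2\leq h\leq\epsilon+o(1)$.

The first diagonal block of $GG^\dagger$ is proportional to the projector onto the states in which one random mode is occupied. This projector has relative rank $p/n=1-\epsilon$, and the trace of the block tends to $\epsilon$ in mean. The block thus contributes $\epsilon^2+o(1)$ to $\delta$.

The second diagonal block is a multiple of the identity, with trace tending to $1-\epsilon$, and contributes $o(1)$. The off-diagonal block involves a single direction of $\mathbb C^m$, so by Cauchy--Schwarz its mean trace norm is at most $m^{-1/2}$. Hence $\Db\to\epsilon^2\leq4h^2$ with $d\to\infty$. This completes the proof of Theorem 1.

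\section{Counting intertwiners}\label{app:count}

For $Nj$ an integer, the character formula gives
\begin{equation}\label{eq:char}
\nu(N)=\frac4\pi\int_0^{\pi/2}\chi(\alpha)^N\sin^2\!\alpha\,d\alpha,\quad
\chi(\alpha)=\frac{\sin q\alpha}{\sin\alpha}.
\end{equation}

\emph{Upper bound in \eqref{eq:nu}.} We have $\chi=\sum_{l=-j}^j\cos2l\alpha$, and $\cos u\leq1-2u^2/\pi^2$ for $|u|\leq\pi$. Hence $0\leq\chi\leq q\,e^{-q^2\alpha^2/(2\pi^2)}$ on $[0,\pi/q]$. This interval contributes at most $Cq^{N-3}N^{-3/2}$. On the rest, the integrand is bounded in modulus by $(\pi/(2\alpha))^{N-2}$. Its integral is at most $\frac\pi2(q/2)^{N-3}$, which obeys the same bound.

\emph{Lower bound in \eqref{eq:nu}.} Write the integrand as $w(\alpha)\sin^Nq\alpha$, where $w=\sin^{2-N}\alpha$ on $(0,\pi/2]$ and $w=0$ beyond. The function $w$ is non-increasing. For even $N$ the integrand is non-negative. For odd $N$, pair each positive lobe with the next one. This replaces $w(\alpha)$ by $w(\alpha)-w(\alpha+\pi/q)\geq0$ on the positive lobes.

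In both cases we may keep only $\alpha\leq1/(q\sqrt N)$. There $w(\alpha+\pi/q)\leq w(\alpha)/16$ and $(\chi/q)^N\geq(1-\frac1{6N})^N\geq\frac56$. Integrating $\sin^2\alpha\geq(2\alpha/\pi)^2$ over this interval gives the lower bound.

\emph{The critical profile.} Fix $j$ and $\Delta$, and put $x=q^{-\Delta}$. Laplace's method in \eqref{eq:char} gives the well-known asymptotics $\nu(N)\sim c_jq^NN^{-3/2}$, also used in \cite{AC}. By \eqref{eq:mom}, the non-negative variable $X/x+x/X-2$ has mean tending to zero. So $m(k)/n(k)\to x$ in probability. For each fixed $m_0$, Cauchy--Schwarz gives
\[
\Pm\big(m(k)\leq m_0\big)\leq\frac{m_0\sqrt{(2Lj+1)\,\nu(4L)}}{\nu(E+2L)}\to0 .
\]
In the sector $k$, the matrix $G$ is the normalised singlet tensored with $\Gamma_k/\sqrt d$, where $\Gamma_k$ is an $m(k)\times n(k)$ standard Gaussian matrix. Therefore
\[
\delta=\sum_k\Pm(k)\,\frac{\Ex\|\Gamma_k\Gamma_k^\dagger/n(k)-1\|_1}{2m(k)} .
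\]
Each fraction is at most one, so \eqref{eq:MP} gives $\delta\to f(x)$. By \eqref{eq:delta}, $\Db$ has the same limit. This completes the proof of Theorem 2.

\end{document}
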